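\documentclass[12pt,letterpaper,reqno]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{question}[theorem]{Question}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\numberwithin{table}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}
\title{The widest spacing of zeros of general $L$-functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Under the Generalized Riemann Hypothesis, Bober et al.\ bounded the gaps
between zeros of an entire $L$-function by $45.3236$, and K\"uhn, Robles and
Zaharescu lowered this to $41.54$. We obtain the bound $33.91$ without any
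unproved hypothesis. For every $k\ge3$ we also find the optimal bound for the
sum of $k$ consecutive gaps: it is attained by the Riemann zeta function and
its shifts, and by no other $L$-function. For $k=3$ it is $42.044\ldots$.
\end{abstract}

\maketitle

\section{Introduction}

The Riemann zeta function has few zeros near the real axis. Its positive
ordinates $t_1\le t_2\le\cdots$ begin with $t_1\approx14.13$ and
$t_2\approx21.02$. Assuming the Generalized Riemann Hypothesis (GRH),
Miller~\cite{M} proved that no $L$-function of real archimedean type has a
higher first zero.

Bober, Conrey, Farmer, Fujii, Koutsoliotas, Lemurell, Rubinstein and
Yoshida~\cite{B} considered arbitrary archimedean type. They presented a
numerical example from \cite{FKL}, of degree $4$, with a gap of $28.992>2t_1$
between consecutive zeros. They also proved, assuming GRH and the
Ramanujan--Petersson conjecture, that no entire $L$-function has a gap longer
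than $45.3236$. K\"uhn, Robles and Zaharescu~\cite{KRZ} improved the constant
to $41.54$. Zhao~\cite{Z} gave an unconditional universal bound, which is not
explicit.

In this note we prove two unconditional results.
\begin{itemize}
\item Every gap between zeros of an $L$-function is shorter than $33.91$.
\item For each $k\ge3$, the longest run of $k$ consecutive gaps, among all
$L$-functions of all degrees, belongs to the Riemann zeta function.
\end{itemize}

Section~\ref{sec:L} contains the precise statements.
Section~\ref{sec:zeta} treats the extremal example, and
Section~\ref{sec:lower} treats all other $L$-functions by means of the explicit
formula. Section~\ref{sec:open} describes what is left open.

\section{$L$-functions}\label{sec:L}

Throughout, an \emph{$L$-function} is the standard $L$-function of a unitary
cuspidal automorphic representation of $GL_d$ over $\Q$. This class is closed
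under the shifts $L(s)\mapsto L(s+it_0)$ with $t_0\in\R$. The completed function
\[
\Lambda(s)=N^{s/2}\prod_{j=1}^d\Gamma_\R(s+\mu_j)\,L(s),
\qquad \Gamma_\R(s)=\pi^{-s/2}\Gamma(s/2),
\]
satisfies $\Lambda(s)=\varepsilon\overline{\Lambda(1-\bar s)}$, where the
conductor $N$ is a positive integer. Apart from the shifts of $\zeta(s)$, both
$L$ and $\Lambda$ are entire. If $L$ is entire and $d=1$, then $N\ge3$.

In place of the Ramanujan--Petersson conjecture we use two consequences of the
fact that the local components are unitary and generic; see \cite{JS},
\cite[Appendix]{RS} and \cite{Vo}.
\begin{enumerate}
\item[(a)] We have $-L'/L(s)=\sum c(n)n^{-s}$, where $c(n)$ is supported on
prime powers and $|c(p^e)|\le d\,p^{e/2}\log p$.
\item[(b)] We can write $\mu_j=\kappa_j+\sigma_j$ with $\Re\kappa_j\ge0$ and
$-\frac12<\sigma_j<\frac12$, in such a way that the multiset of pairs
$(\kappa_j,\sigma_j)$ is invariant under $\sigma\mapsto-\sigma$.
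\end{enumerate}

By a \emph{zero} we mean a zero $\beta+i\gamma$ of $\Lambda$, counted with
multiplicity. These have $0\le\beta\le1$. We say that a zero lies in an interval
if its ordinate does, and we list the ordinates in nondecreasing order as
$\gamma_n$, $n\in\Z$.

\begin{theorem}\label{thm:count}
Let $L(s)$ be an entire $L$-function. For each column of the following table,
every open interval of length $\ell$ contains at least $c\,d+c'\log N$ zeros.
In particular it contains at least $k$ zeros.
\[
\begin{array}{c|ccccc}
\ell&33.91&38.75&41.98&45.21&51.41\\ \hline
c&0.01&0.58&1.06&1.52&2.58\\
c'&2&3&4&4&5\\
k&1&2&3&4&6
\end{array}
\]
\end{theorem}

Under GRH these zeros are on the critical line, so the first column replaces
the constants $45.3236$ of \cite{B} and $41.54$ of \cite{KRZ} by $33.91$. This
is also below the value $36$ suggested by Bober (see \cite[Section~2]{B}). The
fourth column shows that the interval in \cite{B} always contains four zeros.
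Shorter intervals suffice when the $d$th root of the analytic conductor is
large \cite{CCM,Z}.

Let $\Upsilon_k$ be the supremum of $\gamma_{n+k}-\gamma_n$ over all $n$ and all
$L$-functions. This is the least length for which every closed interval
contains $k$ zeros of every $L$-function. Put
\[
Z_k=\max_{i+j=k+1}(t_i+t_j).
\]

\begin{theorem}\label{thm:sharp}
For every $k\ge3$ we have $\Upsilon_k=Z_k$. The supremum is attained by
$\zeta(s)$, whereas every entire $L$-function has
$\gamma_{n+k}-\gamma_n<Z_k$ for all $n$.
\end{theorem}

Thus
\[
\Upsilon_3=2t_2\approx42.044,\qquad
\Upsilon_4=t_2+t_3\approx46.033,\qquad
\Upsilon_5=t_2+t_4\approx51.447.
\]
The case $k=3$ implies that $\zeta(s)$ has the highest \emph{second} zero among
self-dual $L$-functions. The example in \cite{B} indicates that
Theorem~\ref{thm:sharp} is false for $k=1$. One value of $k$ lies in between.

\begin{question}\label{q}
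Is $\Upsilon_2=t_1+t_2\approx35.157$?
\end{question}

\section{The Riemann zeta function}\label{sec:zeta}

We need the first eight ordinates, which to four decimals are
\[
14.1347,\ 21.0220,\ 25.0109,\ 30.4249,\ 32.9351,\ 37.5862,\ 40.9187,\ 43.3271.
\]
Let $N_\zeta(T)$ be the number of $i$ with $t_i\le T$, and put
\[
M(T)=\frac T\pi\log\frac T{2\pi e},\qquad
r(T)=0.137\log T+0.443\log\log T+1.588.
\]
Rosser~\cite{R} proved that $|N_\zeta(T)-\frac12M(T)-\frac78|\le r(T)$ for
$T\ge2$. Consequently, if $T=t_{\lceil k/2\rceil}$, then
\begin{equation}\label{eq:k}
Z_k\ge2T\qquad\text{and}\qquad
k-1\le2N_\zeta(T)-1\le M(T)+\tfrac34+2r(T).
\end{equation}

\begin{lemma}\label{lem:zeta}
For $k\ge3$, the largest value of $\gamma_{n+k}-\gamma_n$ for $\zeta(s)$ is $Z_k$.
\end{lemma}

\begin{proof}
The differences with $\gamma_n<0<\gamma_{n+k}$ are the numbers $t_i+t_j$ with
$i+j=k+1$. By symmetry it remains to show that $t_{i+k}-t_i\le2T$, where
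$T=t_{\lceil k/2\rceil}>21$. For $t\ge14$ we have
\[
N_\zeta(t+2T)-N_\zeta(t)\ge\tfrac12M(t+2T)-\tfrac12M(t)-r(t+2T)-r(t).
\]
The right side increases with $t$, since $\log(1+2T/t)>10/t$ and
$r'(t)<1/(3t)$. At $t=14$ it exceeds $5$ for $T\ge21$, and it exceeds
$M(T)+\frac34+2r(T)$ for $T\ge30.4$. In both cases the difference is increasing
in $T$, so only the endpoint has to be checked. The first bound covers $k\le6$,
and the second covers $k\ge7$ by \eqref{eq:k}. Hence $(t,t+2T]$ contains at
least $k$ zeros.
\end{proof}

\section{A lower bound on the number of zeros}\label{sec:lower}

\subsection{The explicit formula}
As in \cite{M,B}, we look for a test function which is nonpositive outside an
interval and which receives a positive contribution from every possible
$\Gamma$-factor. To allow for zeros off the critical line we divide its Fourier
transform by $\cosh(x/2)$. This device comes from the unconditional
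discriminant bounds of Odlyzko and Poitou (see \cite{O}). Because of~(b), it also
takes care of nontempered $\Gamma$-factors.

Let $G$ be real, even, continuous, piecewise smooth and compactly supported. Put
\begin{gather*}
g(t)=\int_\R G(x)e^{itx}\,dx,\qquad
w(t)=\Re\frac{\Gamma'}\Gamma\Big(\frac14+\frac{it}2\Big)-\log\pi,\\
U(t)=\frac1{2\pi}\int_\R g(s)w(s-t)\,ds,\qquad
P=2\sum_{p}\sum_{e\ge1}\frac{|G(e\log p)|\log p}{\cosh(\frac e2\log p)}.
\end{gather*}
Gauss's integral for $\Gamma'/\Gamma$ shows that $U(t)=W(G(x)\cos tx)$, where
\begin{equation}\label{eq:W}
W(H)=-H(0)\log\pi+\int_0^\infty
\Big(H(0)\frac{e^{-2x}}x-H(x)\frac{e^{x/2}}{\sinh x}\Big)dx.
\end{equation}

For $|y|<\frac12$, let $\omega_y$ be the even probability measure with density
\[
\frac{2\cos\pi y\,\cosh\pi s}{\cosh2\pi s+\cos2\pi y},
\]
and let $\omega_{\pm1/2}$ be the unit mass at $0$. The characteristic function
of $\omega_y$ is $\cosh(xy)/\cosh(x/2)$. Its second and fourth moments are
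therefore
\[
m_2=\tfrac14-y^2\le\tfrac14,\qquad
m_4=(\tfrac14-y^2)(\tfrac54-y^2)\le\tfrac5{16}.
\]

\begin{lemma}\label{lem:pos}
Suppose that $g(t)\le0$ for $t\ge T$, and that $(\omega_y*g)(T)\le0$ for
$|y|\le\frac12$. Then the number $\mathcal N$ of zeros of an entire
$L$-function in an open interval of length $2T$ satisfies
\[
\mathcal N\sup g\ \ge\ G(0)\log N+d\,(\inf U-P).
\]
\end{lemma}

\begin{proof}
After a shift, the interval is $(-T,T)$. Put $F(x)=G(x)/\cosh(x/2)$ and
$f(z)=\int F(x)e^{izx}dx$. Then $f(z)\ll(1+|z|)^{-2}$ in horizontal strips.
Weil's explicit formula states that
\begin{equation}\label{eq:weil}
\sum_\rho f\Big(\frac{\rho-\frac12}i\Big)=F(0)\log N
+\sum_{j=1}^dW\big(F(x)\Re e^{-\mu_jx}\big)
-2\Re\sum_n\frac{c(n)}{\sqrt n}F(\log n).
\end{equation}
For smooth $F$ this is \cite[Proposition~2.1]{RS}, and our case follows by
mollifying $F$.

The harmonic function $\Re f(t+iy)$ equals $(\omega_y*g)(t)$ for
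$|y|\le\frac12$, so it is at most $\sup g$ there. It is nonpositive on the
boundary of the half-strip $t\ge T$, $|y|\le\frac12$, and it tends to $0$ at
infinity. It is therefore nonpositive on that half-strip, and likewise for
$t\le-T$. So the left side of \eqref{eq:weil} is at most $\mathcal N\sup g$.

By (a), the last term of \eqref{eq:weil} is at least $-dP$. By (b), the sum
over $j$ is unchanged if we replace $F(x)\Re e^{-\mu_jx}$ by
\[
G(x)\cdot e^{-|x|\Re\kappa_j}\,\frac{\cosh\sigma_jx}{\cosh(x/2)}\,
\cos(x\Im\kappa_j).
\]
Each of the three factors after $G(x)$ is the characteristic function of an
even probability measure with finite logarithmic moment. By Fubini's theorem,
the $j$th term is then the average of $U$ against the convolution of these
measures. Hence it is at least $\inf U$.
\end{proof}

\subsection{Five test functions}
The Fourier transform used in \cite{B} is supported in $[-\log2,\log2]$. We
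enlarge the support to $[-\log7,\log7]$, and make $G$ nearly vanish at
$\log2$, $\log3$, $\log4$ and $\log5$. We also let $g$ dip in the middle of the
interval. This raises the minimum of $U$, because $w$ is negative near $0$.

In this subsection and the next, put
\[
X=\log7,\qquad h=\frac{2\pi}X=3.228918\ldots,\qquad \Delta=\frac h4,\qquad
K(u)=\Big(\frac{\sin\pi u}{\pi u}\Big)^2.
\]
Our functions are finite cases of the interpolation formula in
\cite[Theorem~9]{V}.

\begin{definition}
The functions $g_1,\dots,g_5$ are given by
\begin{equation}\label{eq:g}
g(hu)=\sum_\nu\big(a_\nu+b_\nu(u-\nu)\big)K(u-\nu),
\end{equation}
where $\nu$ runs over $-m,-m+1,\dots,m$, with $a_{-\nu}=a_\nu$ and
$b_{-\nu}=-b_\nu$. Table~\ref{tab:coef} gives $m$, the coefficients, and the
number $T$ attached to each function.
\end{definition}

\begin{table}[htp]
\footnotesize
\[
\begin{array}{c|rr|rr|rr|rr|rr}
&\multicolumn{2}{c|}{g_1}&\multicolumn{2}{c|}{g_2}&\multicolumn{2}{c|}{g_3}
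&\multicolumn{2}{c|}{g_4}&\multicolumn{2}{c}{g_5}\\ \hline
m&\multicolumn{2}{c|}{5}&\multicolumn{2}{c|}{6}&\multicolumn{2}{c|}{6.5}
&\multicolumn{2}{c|}{7}&\multicolumn{2}{c}{8}\\
T/h&\multicolumn{2}{c|}{5.25}&\multicolumn{2}{c|}{6}&\multicolumn{2}{c|}{6.5}
&\multicolumn{2}{c|}{7}&\multicolumn{2}{c}{7.96}\\ \hline
\lfloor\nu\rfloor&a_\nu&b_\nu&a_\nu&b_\nu&a_\nu&b_\nu&a_\nu&b_\nu&a_\nu&b_\nu\\ \hline
0&1.48&0&.42&0&.44&.877&.68&0&.78&0\\
1&-.42&-.595&.54&-.285&.70&.118&.56&1.034&.45&-.993\\
2&1.07&1.372&.50&1.021&.47&-.100&.54&-.827&.53&.919\\
3&.88&.689&.45&-.321&.78&.398&.62&.800&.85&-.490\\
4&1.30&1.431&.88&.444&1&.021&.95&.188&.87&.485\\
5&.35&-2.772&1&-.016&1&0&1&-.025&1&.061\\
6&&&-.07&-1&-.07&-.950&1&0&1&0\\
7&&&&&&&-.07&-1.050&1&0\\
8&&&&&&&&&-.11&-.950
\end{array}
\]
\caption{The coefficients, which are exact decimals. For $g_3$ the nodes $\nu$
are halves of odd integers.}\label{tab:coef}
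\end{table}

The corresponding function $G$ vanishes outside $[-X,X]$, and
\begin{equation}\label{eq:G}
G(x)=\frac1X\sum_\nu\Big(a_\nu\Big(1-\frac xX\Big)\cos(\nu hx)
-\frac{b_\nu}{2\pi}\sin(\nu hx)\Big)\qquad(0\le x\le X).
\end{equation}
Insert this in \eqref{eq:W} and expand
$e^{x/2}/\sinh x=2\sum_{n\ge0}e^{-(2n+1/2)x}$. We obtain
\begin{equation}\label{eq:U}
U(hu)=\frac1X\sum_\nu\big(a_\nu\Phi(u-\nu)+b_\nu\Psi(u-\nu)\big),
\end{equation}
where, with $z_n=2n+\frac12-ihv$,
\begin{equation}\label{eq:Phi}
\Phi(v)=w(hv)+\frac2X\Re\sum_{n\ge0}\frac{1-7^{-z_n}}{z_n^2},\qquad
\Psi(v)=-\frac1\pi\sum_{n\ge0}\Im\frac{1-7^{-z_n}}{z_n}.
\end{equation}
Each sum is a digamma or trigamma value plus a series whose terms decay like
$49^{-n}$. Table~\ref{tab:val} records the values of \eqref{eq:g} and
\eqref{eq:U} at the points $j\Delta$.

\begin{table}[htp]
\footnotesize
\[
\begin{array}{r|rrrrr|rrrrr}
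j&g_1&g_2&g_3&g_4&g_5&U_1&U_2&U_3&U_4&U_5\\ \hline
0&1.480&.420&.107&.680&.780&.136&.807&1.677&1.797&2.771\\
1&1.187&.430&.215&.569&.801&.342&.798&1.604&1.850&2.780\\
2&.522&.475&.440&.379&.801&.829&.771&1.439&1.936&2.832\\
3&-.098&.544&.606&.359&.682&1.321&.745&1.285&1.929&2.966\\
4&-.420&.540&.657&.560&.450&1.597&.768&1.193&1.804&3.159\\
5&-.395&.407&.670&.794&.241&1.567&.853&1.144&1.661&3.322\\
6&-.032&.260&.700&.866&.189&1.244&.931&1.117&1.619&3.367\\
7&.561&.284&.706&.746&.313&.747&.907&1.125&1.707&3.273\\
8&1.070&.500&.639&.540&.530&.299&.778&1.184&1.864&3.092\\
9&1.187&.711&.534&.370&.746&.090&.653&1.268&2.001&2.899\\
10&.971&.732&.470&.323&.895&.104&.636&1.328&2.047&2.756\\
11&.797&.587&.486&.427&.931&.155&.724&1.334&1.982&2.704\\
12&.880&.450&.566&.620&.850&.121&.822&1.291&1.847&2.744\\
13&1.038&.446&.673&.790&.724&.062&.849&1.224&1.716&2.824\\
14&1.056&.568&.780&.876&.670&.070&.799&1.160&1.637&2.872\\
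15&1.061&.737&.868&.910&.741&.103&.720&1.122&1.609&2.856\\
16&1.300&.880&.932&.950&.870&.086&.670&1.120&1.611&2.810\\
17&1.652&.953&.978&.994&.958&.119&.688&1.163&1.643&2.790\\
18&1.664&.970&1.000&1.013&.982&.436&.780&1.256&1.718&2.820\\
19&1.119&.983&.989&1.008&.986&1.129&.931&1.402&1.836&2.888\\
20&.350&1.000&.966&1.000&1.000&1.995&1.148&1.592&1.991&2.980\\
21&-.134&.931&.976&.991&1.008\\
22&-.187&.675&1.000&.978&1.001\\
23&&.275&.929&.982&.997\\
24&&-.070&.664&1.000&1.000\\
25&&-.198&.265&.938&.989\\
26&&&-.070&.689&.968\\
27&&&-.189&.287&.976\\
28&&&&-.070&1.000\\
29&&&&-.207&.927\\
30&&&&&.650\\
31&&&&&.233\\
32&&&&&-.110\\
33&&&&&-.221
\end{array}
\]
\caption{Values at $t=j\Delta$, to within $0.001$. For $20\le j\le4m+5$ the
values of each $U_i$ increase, in steps smaller than $1$.}\label{tab:val}
\end{table}

To control the functions between these points we use the elementary integral
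\[
D=\Big(\int_0^1\xi^6\,|XG(X\xi)|^2\,d\xi\Big)^{1/2}.
\]
It can also be bounded from \eqref{eq:g}. Indeed
$2\sin(\pi\xi/4)\ge\sqrt2\,\xi$ on $[0,1]$, so by Parseval's identity $8D$ is at
most the $\ell^2(\Z)$ norm of the third differences of the sequence
$g(j\Delta)$.

Write $x^\pm=\max(\pm x,0)$ and
$\delta^2\phi(t)=\phi(t+\Delta)-2\phi(t)+\phi(t-\Delta)$. Define
\begin{gather*}
g^*=\max_{0\le j\le\lceil T/\Delta\rceil}
\big(g+\tfrac16(\delta^2g)^-\big)(j\Delta),\qquad
U^*=\min_{0\le j\le4m+4}\big(U-\tfrac16(\delta^2U)^+\big)(j\Delta),\\
S=g(T)+\frac{(\delta^2g(T))^+}{8\Delta^2}.
\end{gather*}
Direct evaluation gives the bounds in Table~\ref{tab:sum}. For $g_5$ the point
$T$ is not on the grid, and the values at $T-\Delta$, $T$, $T+\Delta$ are
$0.301$, $-0.069$, $-0.219$.

\begin{table}[htp]
\[
\begin{array}{r|rrrrr}
&g_1&g_2&g_3&g_4&g_5\\ \hline
G(0)\ge&4.02&3.60&4.44&5.07&6.14\\
D\le&0.23&0.11&0.08&0.11&0.10\\
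g^*\le&1.760&1.016&1.018&1.019&1.018\\
U^*\ge&0.050&0.617&1.109&1.595&2.687\\
S\le&-0.050&-0.028&-0.028&-0.027&-0.026
\end{array}
\]
\caption{The numerical bounds used in the proof.}\label{tab:sum}
\end{table}

\begin{lemma}\label{lem:sign}
Each of $g_1,\dots,g_5$ satisfies the hypotheses of Lemma~\ref{lem:pos}.
\end{lemma}

\begin{proof}
We have $g(hu)=\pi^{-2}\sin^2(\pi(u-m))R(u)$, where
\[
R(u)=\sum_\nu\Big(\frac{a_\nu}{(u-\nu)^2}+\frac{b_\nu}{u-\nu}\Big).
\]
Let $u>m$. Put $p_\nu=3a_\nu+\nu b_\nu$, and for $0<\nu<m$ put
\[
q_\nu=\frac{2a_\nu\nu^2}{m^2-\nu^2},\qquad
\lambda_\nu=\frac{u^2-m^2}{u^2-\nu^2}\in[0,1].
\]
Combining the terms $\pm\nu$ gives
\begin{gather*}
u^2R(u)=\sum_\nu(a_\nu+\nu b_\nu)
+\frac2{u^2-m^2}\Big(\Sigma+m^2p_m+\frac{2a_mm^4}{u^2-m^2}\Big),\\
\Sigma=\sum_{0<\nu<m}\nu^2\lambda_\nu\big(p_\nu+q_\nu(1-\lambda_\nu)\big).
\end{gather*}
The sum $\sum_\nu(a_\nu+\nu b_\nu)$ equals $0$, $0$, $-0.004$, $-0.006$, $0$ in
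the five cases. Maximizing each term of $\Sigma$ over $0\le\lambda_\nu\le1$, we
find that
\[
\Sigma<221,\ 167,\ 219,\ 290,\ 458,\qquad
-m^2p_m>320,\ 223,\ 269,\ 370,\ 507,
\]
respectively. For $g_2,\dots,g_5$ we have $a_m<0$, so $R(u)<0$ for $u>m$.

For $g_1$ the last term in the bracket is $437.5/(u^2-25)$. If $u^2\ge30$ it is
at most $87.5$. If $5.25^2\le u^2\le30$ it is less than $171$, and in that range
$\lambda_\nu\le\frac5{14}$, so that
$\Sigma\le\frac5{14}\sum\nu^2(p_\nu^++q_\nu^+)<109$. In both ranges $R(u)<0$.

For $g_5$ and $7.96\le u<8$, the terms of $R$ with $\nu\ne8$ total less than
$10$. Hence $(u-8)^2R(u)<-0.11+0.038+0.016<0$. This proves that $g(t)\le0$ for
$t\ge T$ in every case.

For the second hypothesis, put $\eta(z)=\cos z-1+z^2/2$, so that
$0\le\eta(z)\le z^4/24$. Then
\[
\frac{\cosh xy}{\cosh(x/2)}-1+\frac{m_2}{\Delta^2}(1-\cos\Delta x)
=\int\eta(sx)\,d\omega_y(s)-\frac{m_2}{\Delta^2}\eta(\Delta x).
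\]
Both terms on the right lie in $[0,5x^4/384]$, so their difference has absolute
value at most $5x^4/384$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:mom}
\int_0^Xx^3|G(x)|\,dx\le X^3D,\qquad
\int_0^Xx^4|G(x)|\,dx\le\frac{X^4D}{\sqrt3}.
\end{equation}
Integrating against $G(x)e^{iTx}$, we get
\[
(\omega_y*g)(T)\le g(T)+\frac{m_2}{2\Delta^2}\delta^2g(T)
+\frac{5X^4D}{192\sqrt3}\le S+0.216D.
\]
This is negative by Table~\ref{tab:sum}.
\end{proof}

\begin{lemma}\label{lem:ext}
For each of $g_1,\dots,g_5$ we have
\[
\sup g\le g^*+0.165D,\qquad \inf U\ge U^*-0.111D,\qquad P<0.003.
\]
\end{lemma}

\begin{proof}
For $0\le\theta\le1$, Everett's form of cubic interpolation approximates
$\phi((j+\theta)\Delta)$ by
\[
(1-\theta)\Big(\phi-\frac{\theta(2-\theta)}6\delta^2\phi\Big)(j\Delta)
+\theta\Big(\phi-\frac{1-\theta^2}6\delta^2\phi\Big)((j+1)\Delta),
\]
with error at most $\frac3{128}\Delta^4\sup|\phi^{(4)}|$. By \eqref{eq:mom} we
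have $|g^{(4)}|\le2X^4D/\sqrt3$. Since $xe^{x/2}/\sinh x<1.51$ for $x>0$,
\eqref{eq:W} and \eqref{eq:mom} give $|U^{(4)}|\le1.51X^3D$. As
$X\Delta=\pi/2$, the errors for $g$ and $U$ are at most $0.165D$ and $0.111D$.
Together with Lemma~\ref{lem:sign}, this proves the bound for $g$. It also
proves the bound for $U(t)$ when $|t|\le(m+1)h$.

For larger $t$ we use \eqref{eq:Phi} with $v\ge1$. Comparison with an integral
shows that $\sum|z_n|^{-2}$ is within $(hv)^{-2}$ of $\pi/(4hv)$. Also
$\sum|7^{-z_n}|<0.39$, and Stirling's formula gives
$|w(hv)-\log(v/X)|<1/(2v)$. Hence
\[
|\Phi(v)-\log(v/X)|\le\frac1v,\qquad
\Big|\Psi(v)+\frac14\Big|\le\frac1{7v}.
\]
Since $\sum b_\nu=0$, it follows from \eqref{eq:U} that for $u\ge m+1$,
\[
U(hu)\ge G(0)\log\frac uX
+\frac1X\sum_{\nu>0}a_\nu^+\log\Big(1-\frac{\nu^2}{u^2}\Big)
-\frac1X\sum_\nu\frac{|a_\nu|+|b_\nu|/7}{u-\nu}.
\]
The right side increases with $u$. For $g_i$, its value at $u=m+1$ exceeds $i$,
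and therefore exceeds $U^*$.

Finally, \eqref{eq:G} gives $|G(\log n)|<0.0003$ for $n=2,3,4,5$ in all five
cases. No other prime power contributes to $P$, and the weights of these four
terms total less than $7$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:count}}

\begin{proof}
For the $i$th column we use $g_i$, which has $2T<\ell$. By
Lemmas~\ref{lem:pos}, \ref{lem:sign} and~\ref{lem:ext},
\[
\mathcal N\ge\frac{G(0)\log N+d\,(U^*-0.111D-0.003)}{g^*+0.165D}.
\]
Table~\ref{tab:sum} shows that this is at least $c\,d+c'\log N$. An entire
$L$-function has $d\ge2$ or $N\ge3$, and in every column both $2c$ and
$c+c'\log3$ exceed $k-1$. Since $\mathcal N$ is an integer, $\mathcal N\ge k$.
\end{proof}

\subsection{Selberg's minorant and long intervals}
For longer intervals there is more room, and we can return to the Selberg
minorant used in \cite{B}, with a larger support.

\begin{lemma}\label{lem:long}
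Let $A\ge25$ and $C(A)=M(A)-0.911\log(A/2\pi)-0.77$. In every open interval of
length $2A+\frac32$, an entire $L$-function has at least
$d\,C(A)+(A/\pi-1)\log N$ zeros.
\end{lemma}

\begin{proof}
In this proof $X=\log3$ and $h=2\pi/X$. Let $B$ be Beurling's majorant of
$\sgn$, and put $E=\frac12(B-\sgn)$. We recall from \cite{V} that $E\ge0$ and
$E(v)+E(-v)=K(v)$, and that for $v>0$,
\begin{equation}\label{eq:E}
E(v)=\frac{\sin^2\pi v}{\pi^2}\Big(\frac1v-\sum_{n\ge1}\frac1{(n+v)^2}\Big)
\le\frac12K(v).
\end{equation}
Selberg's minorant is the entire function given for real $t\ne\pm A$ by
\[
g(t)=\chi_{[-A,A]}(t)-E\Big(\frac{t-A}h\Big)-E\Big(\frac{-t-A}h\Big).
\]
Its transform $G$ is supported in $[-X,X]$, and for $\xi=x/X\in(0,1)$ we
have~\cite{V}
\[
2\pi G(x)=\frac{2\sin Ax}x\big(\pi\xi(1-\xi)\cot\pi\xi+\xi\big)
-h(1-\xi)\cos Ax.
\]
Thus $G(0)=A/\pi-1/X$ and $|G(\log2)|<0.3653$. The latter gives $P<0.478$.

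We take $T=A+\frac34$. Clearly $g\le1$, and $g(t)\le0$ for $t\ge T$. By
\eqref{eq:E} we have $E(v)<0.231$ for $v>0$. Also $E\le K\le1$, and the term
belonging to the farther endpoint is below $0.006$. So $-0.24\le g\le1$, and
Bernstein's inequality gives $|g''|\le0.62X^2$. Bounding the series in
\eqref{eq:E} by $\pi^2/6$, we find that
\[
(\omega_y*g)(T)\le g(T)+\tfrac18\sup|g''|
\le-E\Big(\frac3{4h}\Big)+0.094<-0.097+0.094<0.
\]
Lemma~\ref{lem:pos} therefore applies, and it is enough to prove that
\begin{equation}\label{eq:goal}
U(t)\ge M(A)-\frac14-\frac1X\Big(\log\frac A{2\pi}+\frac1A\Big)\qquad(t\ge0).
\end{equation}

The function $w$ is even and increases on $[0,\infty)$. Since
$2e^{x/2}/\sinh x=1/\sinh(x/2)+1/\cosh(x/2)$, Gauss's integral gives
\[
w(t)=\int_\R\log\frac{|t-s|}{2\pi}\cdot\frac\pi2\sech^2(\pi s)\,ds
-\frac\pi2\sech(\pi t).
\]
The probability density in this integral has variance $\frac1{12}$. Jensen's
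inequality gives the first of the bounds
\begin{equation}\label{eq:w}
w(t)\le\frac12\log\frac{t^2+1/12}{4\pi^2},\qquad
\frac1{2\pi}\int_{t-b}^{t+b}w(s)\,ds\ge M(b)-\frac14\quad(b>0).
\end{equation}
The second holds because the integral of $\log|s|$ over an interval of given
length is least when the interval is centered at $0$. We also need
\begin{equation}\label{eq:K}
\frac12\int_\R K(v)\log\Big(1+\frac{h^2v^2}{b^2}\Big)dv
=\int_0^\infty e^{-bx}\min\Big(1,\frac xX\Big)\frac{dx}x\le\frac1{Xb}.
\end{equation}
Now write
\[
U(t)=\frac1{2\pi}\int_{t-A}^{t+A}w(s)\,ds-\frac{I(A-t)+I(A+t)}X,\qquad
I(s)=\int_\R E(v)w(s+hv)\,dv.
\]

Suppose first that $t\le A$. The function $E-\frac12K$ is odd and is
nonpositive for $v>0$. So for $s\ge0$, the monotonicity of $w$ gives
$2I(s)\le\int K(v)w(s+hv)\,dv$. Apply \eqref{eq:w}, combine $\pm v$ by
concavity of the logarithm, and use \eqref{eq:K}. With $s_1=\max(s,2)$ this
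yields
\[
2I(s)\le\frac12\int_\R K(v)\log\frac{s_1^2+1/12+h^2v^2}{4\pi^2}\,dv
\le\log\frac{s_1}{2\pi}+\frac1{s_1}.
\]
The last expression is concave for $s\ge2$, so there it lies below its tangent
line at $s=A$. The same is true for $0\le s\le2$, because
$\log A-1>\log2+\frac12$. Hence $I(A-t)+I(A+t)\le\log(A/2\pi)+1/A$, and
\eqref{eq:goal} follows from \eqref{eq:w}.

Suppose now that $t>A$, and put $b=t+A$. The mean of $w$ on $[t-A,t+A]$ is at
least its mean on $[0,b]$. For $|s|\le b$ we have
$(s+hv)^2+\frac1{12}\le4(b^2+h^2v^2)$. Since $\int E=\frac12$ and $E\le K$, it
follows that $I(s)\le\frac12\log(b/\pi)+1/(Xb)$. Therefore
\[
U(t)\ge\frac A\pi\log\frac b{2\pi e}-\frac18-\frac1X\log\frac b\pi
-\frac2{X^2b}.
\]
This increases with $b$. At $b=2A$ it exceeds the right side of
\eqref{eq:goal}, because $(A/\pi)\log2>(\log4)/X$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:sharp}}

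\begin{proof}
The interval $(\gamma_n,\gamma_{n+k})$ contains at most $k-1$ zeros. In view of
Lemma~\ref{lem:zeta}, it suffices to show that an entire $L$-function has more
than $k-1$ zeros in every open interval of length $Z_k$.

For $3\le k\le6$ this follows from Theorem~\ref{thm:count}, since
\[
Z_3>42.04,\qquad Z_4>46.03,\qquad Z_6\ge Z_5>51.44.
\]

For $k\ge7$ we use Lemma~\ref{lem:long}. As $d\ge2$ or $N\ge3$, it gives at
least
\begin{equation}\label{eq:two}
C(A)+\min\big\{C(A),\ (A/\pi-1)\log3\big\}
\end{equation}
zeros whenever $A\ge25$ and $2A+\frac32\le Z_k$. For $k\le14$ we choose $A$ as
follows.
\[
\begin{array}{r|ccccc}
k&7&8&9&10&11,\dots,14\\ \hline
Z_k\ge&2t_4&t_4+t_5&2t_5&t_5+t_6&2t_6\\
A=&29.67&30.9&32.1&34.5&36.8\\
C(A)>&3.03&3.60&4.19&5.39&6.61
\end{array}
\]
In each case \eqref{eq:two} equals $2C(A)$, which exceeds $k-1$.

For $k\ge15$, take $T=t_{\lceil k/2\rceil}>43.3$ and $A=T-\frac34$. Since
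$M'(T)=\pi^{-1}\log(T/2\pi)$, we have
$C(A)\ge M(T)-1.15\log(T/2\pi)-0.77$. By \eqref{eq:k}, it is enough that the
minimum in \eqref{eq:two} exceed
\[
1.15\log(T/2\pi)+1.52+2r(T).
\]
At $T=43.3$ this quantity is less than $9.2$, while both entries of the minimum
exceed $9.8$. For $T\ge43.3$ its derivative is less than $0.04$, while both
entries have derivative greater than $0.3$. This completes the proof.
\end{proof}

\section{The two remaining cases}\label{sec:open}

We have not determined $\Upsilon_1$ or $\Upsilon_2$.
Theorem~\ref{thm:count} bounds the contribution of the entire $L$-functions to
them by $33.91$ and $38.75$, while $\zeta(s)$ shows that $\Upsilon_1>28.26$ and
$\Upsilon_2>35.15$. If the numerical example in \cite{B,FKL} comes from an actual
$L$-function, then $\Upsilon_1>28.99$.

The first column of Theorem~\ref{thm:count} does restrict any counterexample to
Question~\ref{q}. If $N\ge2$ or $d>100$, then $0.01d+2\log N>1$, so that
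\[
\gamma_{n+2}-\gamma_n<33.91<t_1+t_2\qquad\text{for all }n.
\]
A counterexample must therefore have conductor $1$ and degree at most $100$.

\end{document}
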